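# Non-radial dormant states and overhanging fingers in a free boundary problem modeling two-phase tumor growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the stationary solutions of a free boundary problem for a tumor made of proliferating and quiescent cells. It has been an open question whether this problem has any non-radial solution. We prove that in every dimension, under the standard monotonicity conditions on the rates, each eigenvalue $\gamma_k$ of the linearized problem is a positive surface tension from which a global branch of non-radial solutions bifurcates. In the plane we follow the branches of large index $k$ beyond the range of local bifurcation theory, and show that they reach tumors with $k$ overhanging fingers, which are not star-shaped. We also show that for every small surface tension $\gamma$ there are at least a constant times $\gamma^{-1/3}$ non-congruent planar stationary tumors. The results hold for the classical one-phase model as well.

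## 1. Introduction

Free boundary models of solid tumors go back to Greenspan [15]. Two questions have guided their analysis: which dormant (stationary) states exist, and which of them are stable. Non-spherical dormant states are of special interest, because protrusions of the tumor surface are associated with invasion.

For tumors with one species of cells the stationary problem is elliptic. Friedman and Reitich [14] constructed non-radial solutions close to the disc, and their result has been extended in many directions, cf. [7, 11, 12, 19, 22]. These theorems are local. Non-radial solutions have also been computed numerically [16], and simulations show pronounced fingers [4], but we know of no theorem on the shape of the branches at large amplitude. With several species of cells the problem contains a hyperbolic equation and much less is known; see the survey [13].

We consider the dormant states of the two-phase model which originates in [20] and is studied in [6]:

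$$\Delta c=F(c)\ \text{ in }\Omega,\qquad c=1\ \text{ on }\partial\Omega, \tag{1.1}$$
$$\vec v\cdot\nabla p=f(c,p)\ \text{ in }\Omega, \tag{1.2}$$
$$\vec v=-\nabla\varpi,\qquad \nabla\cdot\vec v=g(c,p)\ \text{ in }\Omega, \tag{1.3}$$
$$\varpi=\gamma\kappa,\qquad \vec v\cdot\vec n=0\ \text{ on }\partial\Omega. \tag{1.4}$$

Here $\Omega\subset\mathbb R^n$, $n\ge2$, is the unknown tumor, $c$ is the nutrient concentration, and $p$ and $1-p$ are the densities of proliferating and quiescent cells. Further, $\vec v$ is the cell velocity, $\varpi$ the pressure, $\kappa$ the mean curvature (equal to $1$ on the unit sphere), and $\gamma>0$ the surface tension. With $K_M=K_B+K_D$,

$$f=K_P(c)(1-p)-K_Q(c)p+K_M(c)p(1-p),\qquad g=K_M(c)p-K_D(c). \tag{1.5}$$

We assume only the standard conditions of [8]: the rates are smooth on $[0,1]$, and

$$\begin{gathered}F',\ K_B',\ K_P',\ K_M'>0,\qquad K_D',\ K_Q'<0,\\ F(0)=K_B(0)=K_P(0)=K_D(1)=K_Q(1)=0.\end{gathered}\tag{1.6}$$

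In a *solution*, $\Omega$ is a bounded connected domain of class $C^{5/2}$, $c,\varpi\in C^2(\overline\Omega)$, and $p\in C(\overline\Omega)$ with $0<p\le1$. Equation (1.2) means that $p$ is differentiable along each trajectory of $\vec v$, with derivative $f(c,p)$. This is the natural class, since even the radial solution may have limited smoothness at its center (see the proof of Lemma 3.2 in [6]).

The problem has a unique radial solution, with radius $R_s$ independent of $\gamma$ [2, 8]. It is stable under radial perturbations [5]. Cui [6] proved its linear stability under non-radial perturbations for large $\gamma$ and a class of linear rates. Cui and Zheng [9] asked whether non-radial solutions exist. As a first step they showed that the linearized problem has a solution with spherical harmonic degree $k\ge2$ exactly when $\gamma$ equals a number $\gamma_k$, and that $\gamma_k$ is asymptotic to a positive multiple of $k^{-3}$. The obstacle to going further is the loss of a derivative in (1.2), which prevents a direct use of the Crandall–Rabinowitz theorem.

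Our first result answers their question. A branch is a connected set of solutions, with $\gamma$ as one of the coordinates; the topology is specified in Section 3.

**Theorem 1.1.** *Let $n\ge2$ and assume (1.6). For every $k\ge2$ we have $\gamma_k>0$, and there is a branch of solutions with domains $\Omega=\{|x|<r_\Omega(x/|x|)\}$ which contains the radial solution at $\gamma=\gamma_k$. Its other members near that point have non-spherical boundaries. Either the branch contains the radial solution at some $\gamma_l\ne\gamma_k$, or $|\log\gamma|+\|\log r_\Omega\|_{C^{5/2}}$ is unbounded on it.*

The main result describes where the planar branches go. We say that a domain with the dihedral symmetry $D_k$ has *exactly $k$ fingers* if the distance from its center has exactly $k$ local maxima on its boundary.

**Theorem 1.2.** *Let $n=2$ and assume (1.6). For every sufficiently large $k$ there is a compact branch $\Sigma_k$, containing the radial solution at $\gamma=\gamma_k$, with the following properties.*

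*(1) Every other member of $\Sigma_k$ has a simply connected, $D_k$-symmetric domain with exactly $k$ fingers.*

*(2) Some member of $\Sigma_k$ has overhanging fingers: the polar angle is not monotone along $\partial\Omega$, and $\Omega$ is not star-shaped with respect to any point.*

Local bifurcation theory gives solutions only for $\gamma$ in unspecified neighborhoods of the $\gamma_k$. The branches $\Sigma_k$ are long enough to overlap.

**Theorem 1.3.** *Let $n=2$ and assume (1.6). There are $\gamma_0,\nu>0$ such that for every $0<\gamma<\gamma_0$ the problem (1.1)–(1.4) has at least $\nu\gamma^{-1/3}$ solutions with simply connected, non-circular and pairwise non-congruent domains.*

The three theorems also hold for the one-phase model, in which $g=g(c)$ with $g'>0$ and $g(0)<0<g(1)$. To see this, keep (1.2) as a passive equation. Apart from the existence of the radial solution, which is easier in this case, the proofs use only $g_c>0$, $g_p\ge0$ and $g(1,1)>0$. To our knowledge Theorems 1.2 and 1.3 are new even for the model of [14]. We do not study the stability of the new solutions, and we do not prove analogues of Theorems 1.2 and 1.3 for $n\ge3$.

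There are two main ideas. First, the solution of (1.2) depends continuously and compactly on the other unknowns, and this dependence is differentiable *at the radial solution*. This is all that the degree theory of Rabinowitz [21] requires. The compactness argument is in the spirit of Kato's treatment of the Euler equations [17].

Second, as $k\to\infty$ the planar branches approach a periodic free boundary problem which is independent of the rates. For this problem we prove a nodal property and a priori bounds that hold up to and including a vertical tangent, so the branch is forced to overturn. Combining global bifurcation with nodal properties is a familiar strategy for water waves, cf. [1]. Global branches of fingers are also known for Muskat equilibria [10], where the fluid is at rest and the interface solves an ordinary differential equation.

The paper is organized as follows. Section 2 contains preliminary lemmas. In Section 3 we reduce the problem to a fixed point equation and linearize it. Theorem 1.1 is proved in Section 4. Section 5 treats the limit problem, and Section 6 compares it with the original problem for large $k$. The last section proves Theorems 1.2 and 1.3.

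## 2. Some preliminary lemmas

We write $B$ for the unit ball, $r=|x|$ and $\omega=x/r$. By (1.5) and (1.6), for $0\le c,p\le1$,

$$f_c>0,\qquad g_c>0,\qquad g_p>0,\qquad g_1:=g(1,1)>0.$$

A vector field $u$ on $\overline B$ is called *admissible* if it is tangent to $\partial B$ and $|u(x)-u(x')|\le Cd\log(4/d)$, where $d=|x-x'|$. By Osgood's theorem it has a unique continuous flow $X_t$, which preserves $B$ and $\partial B$.

Fix $c_0>0$, and choose $p_0\in(0,1)$ so that $f(c,p)>0$ for $c_0\le c\le1$ and $0<p\le p_0$. Since $f(c,1)\le0$, the interval $[p_0,1]$ is forward invariant for $p'=f(c(t),p)$. If $p$ solves this equation, $\hat p'=f(c(t),\hat p)+e(t)$, and both take values in $[p_0,1]$, then

$$\Big(\log\frac p{\hat p}\Big)'=-A\log\frac p{\hat p}-\frac e{\hat p},\qquad A=\Big(\frac{K_P(c)}{p\hat p}+K_M(c)\Big)\frac{p-\hat p}{\log p-\log\hat p}. \tag{2.1}$$

Here $A\ge a:=K_D(0)p_0>0$.

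**Lemma 2.1.** *Let $u$ be admissible and $c\in C(\overline B)$, with $c_0\le c\le1$. Then $u\cdot\nabla p=f(c,p)$ has a unique continuous solution $p=\mathscr P(u,c)$ with $0<p\le1$, and $p\ge p_0$. The following hold, with $C$ depending only on $c_0$.*

*(1) If $\hat p=\mathscr P(\hat u,\hat c)$, then for all $T>0$*
$$|p(x)-\hat p(\hat x)|\le Ce^{-aT}+C\sup_{0\le t\le T}|c(X_{-t}x)-\hat c(\hat X_{-t}\hat x)|. \tag{2.2}$$

*(2) If $p_0\le\hat p\le1$ and $u\cdot\nabla\hat p=f(c,\hat p)+e$ along trajectories, with $e$ bounded, then*
$$\log\frac p{\hat p}(x)=-\int_0^\infty \exp\Big(-\int_0^tA(X_{-s}x)\,ds\Big)\frac e{\hat p}(X_{-t}x)\,dt. \tag{2.3}$$
*In particular $\|p-\hat p\|_\infty\le C\sup|e|$.*

*(3) If $(u_j,c_j)\to(u,c)$ uniformly and each pair is as above, then $\mathscr P(u_j,c_j)\to\mathscr P(u,c)$ uniformly.*

*Proof.* Solve the equation along the trajectory through $x$, starting from the value $1$ at time $-T$. By (2.1), the value at time $0$ converges as $T\to\infty$, uniformly in $x$. The limit is a continuous solution. Any solution is at least $p_0$, because $f$ vanishes at its minimum point. Uniqueness, (1) and (2) follow by integrating (2.1).

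In (3), the trajectories of $u_j$ converge to those of $u$, uniformly in the initial point and on bounded time intervals. This follows from the Arzelà–Ascoli theorem and uniqueness for $u$; no common modulus of continuity of the $u_j$ is needed. Now apply (2.2). $\square$

Let $\Theta:\overline B\to\mathbb R^n$ be a $C^{5/2}$ embedding, or a $C^{5/2}$ conformal immersion if $n=2$. We use $\Theta$ to pull back functions, vector fields and differential operators to $B$. Given $G\in C(\overline B)$, let $\overline G$ be its mean with respect to the pulled-back volume, and solve

$$-\Delta_\Theta\varpi=G-\overline G\ \text{ in }B,\qquad \partial_n\varpi=0\ \text{ on }\partial B,\qquad u=-\nabla_\Theta\varpi. \tag{2.4}$$

**Lemma 2.2.** *The field $u$ in (2.4) is admissible. Let $c$ be Lipschitz, $c_0\le c\le1$, and $p=\mathscr P(u,c)$.*

*(1) The modulus of continuity of $p$ is controlled by $c_0$, $\|G\|_\infty$, the Lipschitz constant of $c$, and bounds for $\|\Theta\|_{C^{5/2}}$ and $(D\Theta)^{-1}$.*

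*(2) For any Lipschitz admissible $u$, the function $\mathscr P(u,c)$ is Hölder continuous. The exponent and norm depend only on $c_0$ and the Lipschitz constants of $u$ and $c$.*

*(3) If $G=g(c,p)$, then $p\in C^\delta(\overline B)$ and $\varpi\in C^{2+\delta}(\overline B)$ for some $\delta>0$.*

*Proof.* The Neumann function satisfies the standard bounds $|\nabla_x^j\mathcal N(x,y)|\le C|x-y|^{2-n-j}$ for $j=1,2$. Since constants in $G$ do not affect $u$, we may replace $G(y)$ by $G(y)-G(x)$ in the representation formula. Splitting the integral at $|y-x|=2d$ gives

$$|u(x)-u(x')|\le Cd\Big(\|G\|_\infty+\int_d^4\frac{m_G(t)}t\,dt\Big), \tag{2.5}$$

where $m_G$ is the modulus of continuity of $G$. So $u$ is admissible.

Put $\ell=\log(1/d)$ for small $d$, and suppose that $|u(x)-u(x')|\le Cd\ell^\sigma$ with $0\le\sigma\le1$. Consider two trajectories at initial distance $d$.

If $\sigma=1$, they stay within distance $e^{-\sqrt\ell}$ for a time $C^{-1}\log\ell$. By (2.2), $m_p(d)\le C\ell^{-s}$ for some $s\in(0,1)$. This proves (1).

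If $\sigma<1$, they stay within distance $\sqrt d$ for a time $C^{-1}\ell^{1-\sigma}$, so $m_p(d)\le C\exp(-C^{-1}\ell^{1-\sigma})$. The case $\sigma=0$ proves (2).

For (3), insert these bounds into (2.5). Starting from $\sigma=1$ we obtain first $\sigma=1-s$ and then $\sigma=0$. Hence $p$ is Hölder continuous, and the Schauder estimates apply. $\square$

The next lemma is due to Cui and Friedman [8] for $n=3$ and is stated in [6] for all $n$. We include a short proof, since we need $n=2$.

**Lemma 2.3.** *There is a radial solution $(c_s,p_s,\varpi_s)$ on a ball of radius $R_s$, with velocity $v_s(r)\omega$. It satisfies $p_s(R_s)=1$, $p_s$ is smooth in $(0,R_s)$, and for some $\delta\in(0,1)$*

$$c_s'>0,\qquad 0\le p_s'\le Cr^{\delta-1},\qquad C^{-1}\le\frac{-v_s}{r(R_s-r)}\le C\qquad(0<r<R_s). \tag{2.6}$$

*Proof.* Take $\Theta(x)=Rx$ with $R\in[R_1,R_2]$, and let $p:[0,1]\to[0,1]$ be continuous and nondecreasing. The solution $c$ of (1.1) is radial and strictly increasing, and so is $G=g(c,p)$. Hence $u$ is radial, is $C^1$, points inward for $0<r<1$, and its radial component has simple zeros at $r=0,1$.

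Since $f_c>0$ and the flow preserves order, $\mathscr P(u,c)$ is nondecreasing. Let $\tilde R$ be the point of $[R_1,R_2]$ nearest to $R+\overline G$. By Schauder's theorem, the map $(p,R)\mapsto(\mathscr P(u,c),\tilde R)$ has a fixed point.

If $R_1$ is small and $R=R_1$, then $c$ and $p$ are close to $1$. So $\overline G>0$, which is impossible. If $R=R_2$, then $\overline G\ge0$. Integrating
$$\nabla\cdot(pu)=(K_B-K_Q)p+K_P(1-p)-p\overline G$$
gives $\int_BK_Qp\le\int_B(K_B+K_P)$. As $R_2\to\infty$, $c\to0$ in $B$. Hence $\int_Bp\to0$ and $\overline G\to-K_D(0)<0$, again a contradiction. Thus $R_1<R<R_2$ and $\overline G=0$, and we have a radial solution.

The function $f(c_s,p_s)$ is Hölder continuous and vanishes at both endpoints. This gives $p_s(R_s)=1$, and the bound on $p_s'=f(c_s,p_s)/v_s$ near $0$. Near $R_s$ the backward flow is contracting, so (2.2) shows that $p_s$ is Lipschitz there. Smoothness in $(0,R_s)$ follows from the ordinary differential equations. $\square$

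Rescaling $x$ replaces $F$ by $R_s^2F$ and $\gamma$ by $\gamma/R_s^3$, so from now on $R_s=1$. A star denotes evaluation at $(c_s,p_s)$; thus $g^*(r)=g(c_s(r),p_s(r))$. Put
$$A^*=K_P(c_s)/p_s+K_M(c_s)p_s\ge a.$$
With $X_t$ the flow of $v_s\omega$, the bounded solution of $v_s\partial_r\varphi-f_p^*\varphi=e$ is

$$\mathscr Re(x)=p_s(x)\int_0^\infty\exp\Big(-\int_0^tA^*(X_{-s}x)\,ds\Big)\frac e{p_s}(X_{-t}x)\,dt. \tag{2.7}$$

The operator $\mathscr R$ is positive and bounded in the supremum norm. For $r>0$, its value at $r\omega$ depends only on $e(s\omega)$ for $s\ge r$.

## 3. Reduction and linearization

Let $\mathcal G$ be one of the groups $\mathcal G_k=D_k\times O(n-2)$, $k\ge2$, or $\mathcal G_\infty=O(2)\times O(n-2)$, acting on $\mathbb R^2\times\mathbb R^{n-2}$. All functions will be $\mathcal G$-invariant. These groups fix no nonzero vector. Therefore equivariant vector fields vanish at the origin, and spherical harmonics of degree $1$ do not occur.

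We write the tumor as $R\Theta_\rho(B)$, where $R>0$ and the shape $\rho$ lies in a Banach space $E$. Two parametrizations are used.

**(S) Star-shaped domains.** Here $E$ consists of the invariant functions in $C^{5/2}(\mathbb S^{n-1})$ of mean zero. Fix a smooth nondecreasing $\chi$, equal to $0$ near $r=0$ and to $1$ near $r=1$. Put

$$\Theta_\rho(r\omega)=r\exp\big(m+\chi(r)(\rho(\omega)-m)\big)\omega,\qquad m=\min\{0,\min\rho+\delta_1\},$$

where $\delta_1=(2\max r\chi')^{-1}$. This is a diffeomorphism onto $\{r\le e^\rho\}$, and $m=0$ for small $\rho$. The mean curvature of $\{r=Re^\rho\}$ is $\kappa=-\mathscr A_\rho\rho+b_\rho$, where

$$\mathscr A_\rho=\frac{(\delta^{ij}-W^{-2}\nabla^i\rho\nabla^j\rho)\nabla_{ij}}{(n-1)Re^\rho W},\qquad b_\rho=\frac1{Re^\rho W},\qquad W=\sqrt{1+|\nabla\rho|^2}.$$

**(C) Conformal immersions**, for $n=2$ and $\mathcal G=D_k$. Here $E$ consists of the odd $2\pi$-periodic functions in $C^{3/2}$, and we write $\theta$ for $\rho$. Let $h$ be holomorphic in the unit disc, with $h(0)=0$ and $h(e^{i\alpha})=\tau(\alpha)+i\theta(\alpha)$. By Privalov's theorem, $\|h\|_{C^{3/2}}\le C\|\theta\|_E$. Put

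$$\Theta_\theta(z)=\int_0^z\exp h(\zeta^k)\,d\zeta.$$

At $z=e^{i\alpha/k}$ the curvature of the boundary is $\kappa=(1+k\theta'(\alpha))/(Re^{\tau(\alpha)})$. In this parametrization we do not require $\Theta_\theta$ to be injective. Injectivity on $\Sigma_k$ is verified in Section 7.

Given $U=(\rho,p,\log R)\in E\times C(\overline B)\times\mathbb R$, take $\Theta=R\Theta_\rho$. Solve (1.1) for $c$, and then (2.4) with $G=g(c,p)$ and $\int_{\partial B}\varpi=0$. Define $T(\gamma,U)=(\tilde\rho,\tilde p,\log\tilde R)$ by

$$\tilde p=\mathscr P(u,c),\qquad \log\tilde R=\log R+\overline G, \tag{3.1}$$

$$\text{(S)}\quad -\mathscr A_\rho\tilde\rho+b_\rho=\frac\varpi\gamma+b,\qquad\qquad \text{(C)}\quad 1+k\tilde\theta'=Re^\tau\Big(\frac\varpi\gamma+b\Big). \tag{3.2}$$

In (3.2), $b$ is the unique constant for which there is a solution in $E$. In case (S) it exists and is unique because $\mathscr A_\rho$ has index zero, its kernel consists of the constants, and $1$ is not in its range by the maximum principle.

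By Lemma 2.2(3), fixed points of $T(\gamma,\cdot)$ with $\Theta$ injective are solutions of (1.1)–(1.4), after a constant is added to $\varpi$. Branches are understood in the topology of $(\gamma,U)$. The radial solution is $U_s=(0,p_s,0)$.

**Lemma 3.1.** *The map $T$ is continuous, and it sends bounded sets of $(\log\gamma,U)$ to precompact sets. It is Fréchet differentiable in $U$ at $U_s$, locally uniformly in $\gamma$.*

*Proof.* On bounded sets, $c$ has a positive lower bound, and $c$ and $\varpi$ are bounded in $W^{2,q}$ for every $q<\infty$. They depend continuously on $U$. Lemmas 2.1(3) and 2.2(1) give continuity and compactness of $\tilde p$. The data in (3.2) are bounded in $C^{3/2}$, so $\tilde\rho$ is bounded in a space with one more derivative than $E$. This proves the first assertion.

Near $U_s$, the implicit function theorem shows that $c,\varpi\in W^{2,q}$, $\overline G$ and $\tilde\rho$ depend smoothly on $U$. So does $u\in C^{1-\delta/2}$, if $q$ is large. It remains to treat $\tilde p$. Along the trajectories of $u$,

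$$u\cdot\nabla p_s=f(c,p_s)+e,\qquad e=(u\cdot\omega-v_s)p_s'+f(c_s,p_s)-f(c,p_s),$$

where the first term of $e$ is defined to be $0$ at $r=0,1$. The factor $u\cdot\omega-v_s$ vanishes at $r=0,1$.

Put $\varepsilon=\|U-U_s\|$. By (2.6), $e=\dot e+o(\varepsilon)$ uniformly. Here $\dot e$ is linear in $U-U_s$, and the functions $\dot e/\varepsilon$ form a bounded equicontinuous family. Apply (2.3) with $\hat p=p_s$. As $\varepsilon\to0$, $A\to A^*$ uniformly, and the flow of $u$ converges to that of $v_s\omega$ on bounded time intervals. Therefore $\tilde p-p_s=-\mathscr R\dot e+o(\varepsilon)$. $\square$

Denote the derivative by $L(\gamma)$. It is compact, being the derivative of a compact map.

For a variation of $U$, let $\xi$ be the variation of $R\Theta_\rho$ and put $\eta=\xi\cdot\omega|_{\partial B}$. If $\dot c,\dot p,\dot\varpi$ are the variations of the pulled-back functions, set

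$$\delta c=\dot c-\xi\cdot\nabla c_s,\qquad \delta p=\dot p-\xi\cdot\nabla p_s,\qquad \delta\varpi=\dot\varpi-\xi\cdot\nabla\varpi_s.$$

Since $\xi(0)=0$, (2.6) shows that $\delta p$ is bounded. Also $\delta\varpi\in C^1(\overline B)$, and $\delta\varpi=\dot\varpi$ on $\partial B$.

The interior equations are invariant under changes of coordinates. Hence the linearizations of $\tilde p=p$ and $\tilde R=R$ give the usual system (cf. Section 2 of [6]):

$$\begin{gathered}\Delta\delta c=F'(c_s)\delta c,\qquad -\Delta\delta\varpi=g_c^*\delta c+g_p^*\delta p,\\ v_s\partial_r\delta p-p_s'\partial_r\delta\varpi=f_c^*\delta c+f_p^*\delta p,\end{gathered}$$

with $\delta c=-c_s'(1)\eta$ and $\partial_r\delta\varpi=g_1\eta$ on $\partial B$.

Let $-\sigma(r)$, $-\varphi(r)$, $\psi(r)$ and the number $\eta$ be the coefficients of $\delta c$, $\delta p$, $\delta\varpi$ and $\eta$ along a spherical harmonic of degree $l$. With $\lambda_l=l(l+n-2)$ and $\Delta_l=\partial_r^2+\frac{n-1}r\partial_r-\frac{\lambda_l}{r^2}$, we obtain

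$$\left\{\begin{aligned}&\Delta_l\sigma=F'(c_s)\sigma, &&\sigma(1)=c_s'(1)\eta,\\ &\Delta_l\psi=g_c^*\sigma+g_p^*\varphi, &&\psi'(1)=g_1\eta,\\ &v_s\varphi'-f_p^*\varphi=f_c^*\sigma-p_s'\psi'.\end{aligned}\right. \tag{3.3}$$

We consider only *regular* solutions, for which $\sigma,\psi\in C^1[0,1]$ and $\varphi$ is bounded.

## 4. The linearized problem and the proof of Theorem 1.1

The system (3.3) preserves order when it is integrated inward from $r=1$. Related positivity properties are used in [2, 6].

**Lemma 4.1.** *Let $l\ge0$. Let $h_0,h_1\ge0$ and $\varphi$ be continuous on $(0,1)$ and bounded near $1$, and let $\psi\in C^1[0,1]$. Suppose that*

$$\Delta_l\psi=g_p^*\varphi+h_0,\qquad v_s\varphi'-f_p^*\varphi=h_1-p_s'\psi',\qquad \psi'(1)=0,\qquad l\psi(1)\ge0.$$

*Then $h_0=0$, $\psi'=0$ and $l\psi(1)=0$. If $h_1=0$, then also $\varphi=0$.*

*Proof.* Put $H=g_p^*\varphi+h_0$ and $\vartheta=l/(2l+n-2)$, with $\vartheta=0$ if $l=0$. Variation of constants gives

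$$-\psi'(r)=l\psi(1)(1-\vartheta)(r^{1-n-l}-r^{l-1})+\int_r^1\Big[(1-\vartheta)\Big(\frac sr\Big)^{l+n-1}+\vartheta\Big(\frac rs\Big)^{l-1}\Big]H(s)\,ds. \tag{4.1}$$

Also $\varphi=\mathscr R(h_1-p_s'\psi')$. So on each interval $[r_0,1)$ the negative part of $\varphi$ satisfies $\varphi^-(r)\le C(r_0)\int_r^1\varphi^-$. By Gronwall's inequality $\varphi\ge0$, and hence $H\ge0$. Green's identity gives
$$\int_0^1r^{l+n-1}H\,dr=-l\psi(1)\le0.$$
Thus $H=h_0=0$ and $l\psi(1)=0$. The remaining assertions follow from (4.1) and (2.7). $\square$

Let $L_0$ be the derivative at $U_s$ of the map (3.1) with respect to $(p,\log R)$, with $\rho=0$ fixed. It does not depend on $\gamma$.

**Lemma 4.2.** *The operator $I-L_0$ is invertible. For each $l\ge2$, the system (3.3) with $\eta=1$ has exactly one regular solution. Its component $\psi_l$ satisfies $\psi_l(1)>0$, and $l\psi_l(1)\to g_1$ as $l\to\infty$.*

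*Proof.* If $\eta=0$, then $\sigma=0$. Lemma 4.1, applied to $\pm(\varphi,\psi)$, gives $\varphi=0$ and $\psi'=0$, and also $\psi=0$ if $l\ge2$.

Next we show that $l=0$, $\eta=1$ is impossible. The functions $\bar\sigma=rc_s'$, $\bar\varphi=rp_s'$ and $\bar\psi'=rv_s'-v_s$ satisfy the last two lines of (3.3). Moreover,
$$\Delta_0\bar\sigma-F'(c_s)\bar\sigma=2F(c_s)>0,\qquad \bar\sigma(1)=\sigma(1),$$
so $\sigma>\bar\sigma$ for $r<1$, as in Lemma 3.3(5) of [6]. The pair $(\varphi-\bar\varphi,\psi-\bar\psi)$ then satisfies the hypotheses of Lemma 4.1 with $h_0=g_c^*(\sigma-\bar\sigma)>0$. This is a contradiction.

For an element of the kernel of $I-L_0$, the function $\eta$ is constant. The two preceding paragraphs show that the element is zero, so $I-L_0$ is invertible. Take $\mathcal G=\mathcal G_l$ and $\rho=\operatorname{Re}(\omega_1+i\omega_2)^l$ in (S), and solve the linearized equations (3.1) for $(p,\log R)$. Projection onto $\rho$ gives a regular solution with $\eta=1$. It is unique by the first paragraph.

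Denote it by $(\sigma_l,\varphi_l,\psi_l)$. The triple $(c_s',p_s',v_s)$ satisfies the equations (3.3) with $l=1$ and $\eta=1$. By the maximum principle, $0\le\sigma_l\le c_s'$. The pair $(p_s'-\varphi_l,\,v_s-\psi_l)$ satisfies the equations of Lemma 4.1 with

$$h_0=g_c^*(c_s'-\sigma_l)-(\lambda_l-\lambda_1)\frac{v_s}{r^2}>0,\qquad h_1=f_c^*(c_s'-\sigma_l)\ge0.$$

Hence $(v_s-\psi_l)(1)<0$, that is, $\psi_l(1)>0$.

Finally, put $H=g_c^*\sigma_l+g_p^*\varphi_l$. Then

$$\begin{aligned}\psi_l'={}&(1-\vartheta)r^{1-n-l}\int_0^rs^{l+n-1}H\,ds-\vartheta r^{l-1}\int_r^1s^{1-l}H\,ds\\&+r^{l-1}\Big(g_1-(1-\vartheta)\int_0^1s^{l+n-1}H\,ds\Big).\end{aligned}$$

For $l\ge3$ this gives $|\psi_l'|\le Cr(1+l^{-1}\|\varphi_l\|_\infty)$. By (2.6) and (2.7), $\|\varphi_l\|_\infty\le C(1+l^{-1}\|\varphi_l\|_\infty)$. So $H$ is bounded uniformly in $l$, and
$$l\psi_l(1)=g_1-\int_0^1r^{l+n-1}H\,dr\to g_1.\qquad\square$$

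The linearization of $\varpi=\gamma\kappa$ is $\psi(1)=\gamma(\lambda_l/(n-1)-1)\eta$. The eigenvalues of [9] are therefore

$$\gamma_l=\frac{(n-1)\psi_l(1)}{\lambda_l-n+1}>0,\qquad l^3\gamma_l\to(n-1)g_1. \tag{4.2}$$

Let $d_l(\mathcal G)$ be the dimension of the space of invariant spherical harmonics of degree $l$.

**Lemma 4.3.** *In both parametrizations, $I-L(\gamma)$ is invertible unless $\gamma=\gamma_l$ for some $l\ge2$ with $d_l(\mathcal G)>0$. Its Leray–Schauder index is $\pm(-1)^{j(\gamma)}$, where $j(\gamma)=\sum_{\gamma_l>\gamma}d_l(\mathcal G)$ and the sign does not depend on $\gamma$.*

*Proof.* Eliminate $(p,\log R)$ by means of $(I-L_0)^{-1}$. The index of $I-L(\gamma)$ is the product of the indices of $I-L_0$ and of the resulting Schur complement on $E$. We compute the latter from (3.2).

In case (S), a harmonic $\rho$ of degree $l$ gives $\eta=\rho$ and $\tilde\rho=(n-1)\lambda_l^{-1}(1+\psi_l(1)/\gamma)\rho$. Thus
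$$\rho-\tilde\rho=\frac{\lambda_l-n+1}{\lambda_l}\Big(1-\frac{\gamma_l}\gamma\Big)\rho.$$

In case (C), $\theta=\sin j\alpha$ gives $\eta=(l+1)^{-1}\cos j\alpha$ with $l=jk$, and $k\tilde\theta'=(1+(l-1)\gamma_l/\gamma)\cos j\alpha$. Thus
$$\theta-\tilde\theta=\frac{l-1}l\Big(1-\frac{\gamma_l}\gamma\Big)\theta.$$

In both cases the Schur complement is diagonal, with exactly $j(\gamma)$ negative eigenvalues. $\square$

We use the following form of Rabinowitz's theorem ([21]; see also Section II.3 of [18]).

*Let $X$ be a Banach space. Let $T:\mathbb R\times X\to X$ be continuous and send bounded sets to precompact sets. Suppose that $T(t,U)=L(t)U+o(\|U\|)$ as $U\to0$, locally uniformly in $t$, with $L(t)$ linear and continuous in $t$. Suppose that $I-L(t)$ is invertible outside a discrete set $\mathcal D$, and that its index changes at $t_0$. Then $(t_0,0)$ lies in the closure of the set of nonzero fixed points. Its component in that closure is unbounded or contains a point $(t,0)$ with $t\ne t_0$. The only points $(t,0)$ of the closure have $t\in\mathcal D$.*

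*Proof of Theorem 1.1.* Positivity of $\gamma_k$ is contained in (4.2). Let $m$ be the largest $l$ with $\gamma_l=\gamma_k$. A $\mathcal G_m$-invariant harmonic of degree less than $m$ is $\mathcal G_\infty$-invariant. One of degree $m$ is the sum of a $\mathcal G_\infty$-invariant harmonic and a multiple of $\operatorname{Re}(\omega_1+i\omega_2)^m$. Hence the numbers $\sum_{\gamma_l=\gamma_k}d_l(\mathcal G)$ for $\mathcal G=\mathcal G_m$ and $\mathcal G=\mathcal G_\infty$ differ by one.

Choose the group for which this number is odd. By Lemmas 3.1 and 4.3, Rabinowitz's theorem applies in the parametrization (S), with $t=\log\gamma$. Since $0<p\le1$ at all fixed points, it yields the stated alternative. Finally, $I-L_0$ is invertible, so the only fixed point near $U_s$ with $\rho=0$ is $U_s$. The other nearby solutions therefore have non-spherical boundaries. $\square$

## 5. The limit problem

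From now on $n=2$, we use the parametrization (C), and $\|\cdot\|$ is the norm of $E$. For $\beta\le0$ put $\tau(\alpha,\beta)=\operatorname{Re}h(e^{\beta+i\alpha})$, so that $|\tau(\alpha,\beta)|\le C\|\theta\|e^\beta$.

For a bounded function $S(\alpha,\beta)$, $2\pi$-periodic in $\alpha$ with Fourier coefficients $S_j(\beta)$, define

$$N[S](\alpha)=\sum_{j\ne0}\frac{e^{ij\alpha}}{|j|}\int_{-\infty}^0e^{|j|\beta}S_j(\beta)\,d\beta.$$

Up to a constant, this is the boundary value of the periodic solution of $-\Delta P=S$, $\partial_\beta P|_{\beta=0}=0$, whose nonzero Fourier modes are bounded. The operator $N$ annihilates functions of $\beta$ alone. Its kernel is $-\pi^{-1}\log|1-e^{\beta+i(\alpha-\alpha')}|$, so it is bounded from $L^\infty$ to $C^{3/2}$.

The limit problem is to find $\mu>0$ and $\theta\in E$ with

$$\mu\theta'e^{-\tau}=N[e^{2\tau}]+\text{const}. \tag{5.1}$$

Equivalently, $\mu\theta=Q(\theta)$, where $Q(\theta)=\int_0^\alpha e^\tau(N[e^{2\tau}]-b)\,d\alpha'$ and the constant $b$ makes $Q(\theta)$ periodic. The map $Q:E\to E$ is smooth and sends bounded sets to bounded sets of $C^{5/2}$. Moreover,

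$$Q(0)=0,\qquad Q'(0)\sin j\alpha=j^{-3}\sin j\alpha.$$

**Lemma 5.1.** *Suppose that $\mu_i^{\pm1}$ and $\|\theta_i\|$ are bounded, $\theta_i\ne0$, and $\|\mu_i\theta_i-Q(\theta_i)\|=o(\|\theta_i\|)$. Then a subsequence converges to a solution $(\mu,\theta)$ of (5.1). If $\theta=0$, then $\mu=j^{-3}$ for some $j\ge1$, and a subsequence of $\theta_i/\|\theta_i\|$ converges to a nonzero multiple of $\sin j\alpha$.*

*Proof.* The first assertion follows from the compactness of $Q$. For the second, divide by $\|\theta_i\|$ and use the compactness of $Q'(0)$. $\square$

**Lemma 5.2.** *Near $(1,0)$, the solutions of (5.1) with $\theta\ne0$ form a curve*

$$\theta=\varepsilon\sin\alpha+\tfrac5{14}\varepsilon^2\sin2\alpha+O(\varepsilon^3),\qquad \mu=1+\tfrac{33}{56}\varepsilon^2+O(\varepsilon^3).$$

*Proof.* The eigenvalue $1$ of $Q'(0)$ is algebraically simple. The Crandall–Rabinowitz theorem [3] gives a unique smooth curve, which we parametrize by the first sine coefficient $\varepsilon$ of $\theta$. The terms of order $\varepsilon^2$ in (5.1) show that $\mu=1+O(\varepsilon^2)$ and $h=\varepsilon\zeta+b\varepsilon^2\zeta^2+O(\varepsilon^3)$ for some $b$.

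If $e^h=\sum A_m\zeta^m$, then $A_0=1$, $A_1=\varepsilon$, $A_2=(b+\frac12)\varepsilon^2+O(\varepsilon^3)$, and
$$N[e^{2\tau}]=\sum_{j\ge1}\frac{\cos j\alpha}j\sum_{m\ge0}\frac{A_mA_{m+j}}{m+j}.$$

Comparing the coefficients of $\cos2\alpha$ in (5.1) gives $2b-\frac12=\frac14(b+\frac12)$, so $b=\frac5{14}$. The coefficients of $\cos\alpha$ give
$$\mu\big(\varepsilon+(\tfrac38-\tfrac32b)\varepsilon^3\big)=\varepsilon+\tfrac12(b+\tfrac12)\varepsilon^3+O(\varepsilon^4).$$
Hence $\mu=1+(\frac9{56}+\frac37)\varepsilon^2+O(\varepsilon^3)$. $\square$

We call a solution of (5.1) *monotone* if $\theta\ne0$ and $0\le\theta\le\pi/2$ on $[0,\pi]$. Vertical tangents are allowed. Such a solution has the following geometric meaning.

Let $x+iy=Z(w)$, where $w=\alpha+i\beta$, $Z'(w)=\exp h(e^{-iw})$ and $\operatorname{Re}Z(0)=0$. Then $Z$ maps the real axis onto a simple curve $\Gamma$ which is even and $2\pi$-periodic in $x$. It maps the lower half-plane conformally onto the region $D$ below $\Gamma$.

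Let $D_+=D\cap\{0<x<\pi\}$, and let $\Gamma_+$ be its upper boundary, parametrized by arc length $s\in[0,L]$. The tangent of $\Gamma_+$ is $(\cos\theta,-\sin\theta)$, the outer normal is $(\sin\theta,\cos\theta)$, and the curvature is $\kappa=\partial_s\theta=\theta'e^{-\tau}$. Equation (5.1) says that there is an even periodic $P\in C^2(\overline D)$ with

$$-\Delta P=1\ \text{ in }D,\qquad \partial_nP=0,\quad P=\mu\kappa\ \text{ on }\Gamma, \tag{5.2}$$

and $P=-\frac12y^2+b_1y+b_0+O(e^y)$ as $y\to-\infty$.

**Lemma 5.3.** *For a monotone solution, $\theta$ is a concave function of $s$ on $[0,L]$. In particular $\theta>0$ on $(0,\pi)$ and $\theta'(0)>0>\theta'(\pi)$. Moreover, $P_x\le0$ and $P_y\ge0$ in $D_+$.*

*Proof.* Let $\psi\in C^2(\overline D)$ be harmonic, bounded, odd and periodic in $x$. It vanishes on the vertical sides of $D_+$ and is $O(e^y)$. The vertical ray below any point of $D$ lies in $D$, so
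$$\Psi(x,y)=\int_{-\infty}^y\psi(x,y')\,dy'$$
is well defined. It is harmonic and vanishes on the vertical sides.

The harmonic function $\Psi_x$ has gradient $(-\psi_y,\psi_x)$. Its normal derivative is therefore $0$ on the vertical sides and $\partial_s\psi$ on $\Gamma_+$. Green's formula and (5.2) give $\int_{D_+}\Psi_x=\int_{\Gamma_+}P\,\partial_s\psi\,ds$. The left side equals $\int_{\Gamma_+}\Psi\sin\theta\,ds$, and hence

$$-\int_{\Gamma_+}\psi\,\partial_sP\,ds=\int_{\Gamma_+}\Psi\sin\theta\,ds. \tag{5.3}$$

Choose $\psi$ with arbitrary smooth nonnegative boundary values compactly supported in the open arc $\Gamma_+$. Then $\psi,\Psi\ge0$ in $D_+$, so $\partial_sP\le0$ on $\Gamma_+$. Thus $\kappa=P/\mu$ is nonincreasing and $\theta$ is concave in $s$.

On $\Gamma_+$ we have $P_x=\partial_sP\cos\theta\le0$ and $P_y=-\partial_sP\sin\theta\ge0$. Both functions are harmonic. The maximum principle, applied to $P_x$ in $D_+$ and to $P_y$ in $D$, completes the proof. $\square$

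**Lemma 5.4.** *There is an absolute constant $C$ such that every monotone solution satisfies $C^{-1}\le\mu\le C$, $\|\theta\|\le C$ and*
$$|Z(\alpha)-Z(\alpha')|\ge C^{-1}|\alpha-\alpha'|\qquad(\alpha,\alpha'\in\mathbb R). \tag{5.4}$$

*Proof.* Let $H=y_{\max}-y_{\min}$ be the height of $\Gamma$, and let $\theta_m=\max\theta$. Note that $L\le H+\pi$.

*Step 1: $H\le C$.* For $0<d<H$, let $D_d=D_+\cap\{y>y_{\max}-d\}$. Let $A(d)$ be its area and $\ell_d$ its horizontal bottom side. The divergence theorem gives $\int_{\ell_d}P_y\,dx=A(d)$. Put

$$\Lambda(d)=\mu(\sin\theta-x\kappa),\qquad J(d)=-\int_{\ell_d}xP_x\,dx\ge0,$$

where $\Lambda$ is evaluated at the endpoint of $\ell_d$ on $\Gamma_+$.

Compute $\int_{D_d}P_y$ in two ways. By horizontal slices it equals $\int_0^dA$. By the divergence theorem it equals $\mu\sin\theta-\int_{\ell_d}P\,dx=\Lambda-J$. Thus
$$\Lambda(d)=J(d)+\int_0^dA.$$
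Multiplying $-\Delta P=1$ by $x^2/2$ and using $P_y\ge0$, we also obtain
$$\int_0^dJ=\frac12\int_{\ell_d}x^2P_y\,dx-\frac12\int_{D_d}x^2\le\frac{\pi^2}2A(d).$$
Consequently,

$$\int_0^dA\le\Lambda(d),\qquad \int_0^d\Lambda\le\tfrac12(\pi^2+d^2)A(d). \tag{5.5}$$

Let $M=20$. If $M\le d\le H-M$, the corresponding point of $\Gamma_+$ has $M\le s\le L-M$. Concavity of $\theta$ gives $|\kappa|\le\pi/(2M)$ there. Since $\theta$ is monotone on each side of its maximum and $\int_0^L\cos\theta\,ds=\pi$, we also have $\cos\theta\le\pi/M$ there. Hence $\mu/2\le\Lambda(d)\le2\mu$.

If $H\ge3M$, then (5.5) gives
$$\mu M\le(\pi^2+4M^2)A(2M),\qquad (H-3M)A(2M)\le\Lambda(H-M)\le2\mu.$$
Therefore $H\le3M+2(\pi^2+4M^2)/M$. In particular $L\le C$.

*Step 2: $\mu\ge C^{-1}$.* In (5.3) take $\psi=\Psi=e^{y-y_{\max}}\sin x$. The left side equals $\mu\int\kappa\,\partial_s\psi\,ds$, which is at most $\mu\int|\kappa|\,ds=2\mu\theta_m$.

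Since $d(\sin\theta)=\kappa\,dx$, the function $\sin\theta$ is concave in $x$. So $\sin\theta\ge\pi^{-1}\min\{x,\pi-x\}\sin\theta_m$. The right side of (5.3) is thus at least
$$e^{-H}\int_0^\pi\sin x\sin\theta\,dx\ge C^{-1}\theta_m.$$

*Step 3: $\mu\le C$ and $|\kappa|\le C$.* Let the boundary values of $\psi$ on $\Gamma_+$ increase to $1$. Then $\psi\le1$ in $D_+$. Comparison with the harmonic measure of the end of a half-strip gives $\psi\le\frac4\pi e^{y-y_{\min}}$ for $y\le y_{\min}$. So $\Psi\le H+2$, and (5.3) gives
$$\mu\big(\kappa(0)-\kappa(L)\big)\le(H+2)L\theta_m.$$
Since $\kappa(0)\ge\theta_m/L$ and $\kappa(L)\le0$, we obtain $\mu\le C$. Step 2 then gives $|\kappa|\le C$.

*Step 4.* The curvature bound and $L\le C$ imply $x(s)\ge C^{-1}s$ and $\pi-x(s)\ge C^{-1}(L-s)$. Two points of the monotone arc $\Gamma_+$ are at distance at least $|s-s'|/\sqrt2$. It follows that chord length and arc length are uniformly comparable on all of $\Gamma$. With the curvature bound, this gives a uniform interior ball condition.

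The function $-\operatorname{Im}Z^{-1}$ is positive and harmonic in $D$, and it vanishes on $\Gamma$. By the maximum principle it is at least $y_{\min}-y$ for $y\le y_{\min}$. Interior balls can be slid vertically downward inside $D$. Harnack's inequality and Hopf's lemma therefore bound its gradient on $\Gamma$ from below. This gradient has modulus $e^{-\tau}$, so $e^\tau\le C$.

Hence $|\theta'|=|\kappa|e^\tau\le C$. Privalov's theorem bounds $h$ in $C^{1/2}$, and (5.1) then bounds $\theta$ in $C^{3/2}$. Since $\tau$ is now also bounded below, (5.4) follows. $\square$

The shift $\alpha\mapsto\alpha+\pi$ preserves (5.1). It takes monotone solutions to those with $-\pi/2\le\theta\le0$ on $[0,\pi]$. Let $\mathcal K$ consist of the monotone solutions, their shifts, and the point $(1,0)$.

**Corollary 5.5.** *The set $\mathcal K$ is compact in $(0,\infty)\times E$.*

*Proof.* Apply Lemmas 5.4 and 5.1. If the limit has $\theta=0$, then $\sin j\alpha$ has one sign on $[0,\pi]$. So $j=1$ and $\mu=1$. $\square$

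## 6. Comparison with the limit problem for large $k$

Let $(\gamma,\theta,p,R)$ be a fixed point of $T$ in the parametrization (C). On the unit disc put $\tau(z)=\operatorname{Re}h(z^k)$ and $G=g(c,p)$. Then

$$\Delta c=R^2e^{2\tau}F(c),\qquad -\Delta\varpi=R^2e^{2\tau}G,\qquad u=-R^{-2}e^{-2\tau}\nabla\varpi.$$

Introduce the variables $z=e^{(\beta+i\alpha)/k}$ and the parameter
$$\mu=\frac{\gamma k^3}{g_1R^3}.$$
Up to a constant, the boundary value of $\varpi$ is $R^2k^{-2}N[e^{2\beta/k+2\tau}G]$. So the condition $\varpi=\gamma\kappa$ becomes

$$\mu\Big(\theta'+\frac1k\Big)e^{-\tau}=\frac1{g_1}N\big[e^{2\beta/k+2\tau}G\big]+\text{const}. \tag{6.1}$$

Since $I-L_0$ is invertible, we can fix $\delta_0\in(0,\frac12)$ such that $(p_s,1)$ is the only radial solution with $\|p-p_s\|_\infty+|R-1|\le\delta_0$.

**Lemma 6.1.** *For every $M\ge1$ there is a sequence $\varepsilon_k\to0$ with the following property. For large $k$, every fixed point with*
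$$M^{-1}\le\mu\le M,\qquad\|\theta\|\le M,\qquad\|p-p_s\|_\infty+|R-1|\le\delta_0$$
*satisfies*
$$\|p-p_s\|_\infty+|R-1|\le\varepsilon_k, \tag{6.2}$$
$$\|\mu\theta-Q(\theta)\|\le\varepsilon_k\|\theta\|. \tag{6.3}$$
*If $\theta=0$, it is the radial solution.*

*Proof.* All constants may depend on $M$, but not on $k$. We have $|e^{\pm2\tau}-1|\le C\|\theta\|r^k$. Let $c^0$ be the radial solution of $\Delta c^0=R^2F(c^0)$ with boundary value $1$. Since $F'>0$,

$$\|c-c^0\|_\infty\le C\|e^{2\tau}-1\|_{L^2(B)}\le Ck^{-1/2}\|\theta\|. \tag{6.4}$$

*Step 1: proof of (6.2).* Take any sequence of such fixed points with $k\to\infty$. The pressures are bounded in $W^{2,q}$. Along a subsequence, $R$ converges, $c$ converges uniformly, and $\varpi$ converges in $C^1$.

Because of the $D_k$ symmetry, the limit $\varpi_\infty$ is radial. Its Laplacian is bounded, so $\nabla\varpi_\infty$ is Lipschitz. This gradient vanishes on $\partial B$, and hence $u$ converges uniformly to a Lipschitz radial field. By Lemma 2.1(3), $p$ converges uniformly. The limit is a radial solution, so it is $(p_s,1)$ by the choice of $\delta_0$. This proves (6.2). It also shows that $G\to g^*$ uniformly.

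*Step 2: the angular variation of $G$.* Let $\sharp$ denote the average over circles, and put
$$m=\|\theta\|+\|G-G^\sharp\|_\infty.$$
The radial field $u^0=-R^{-2}\nabla\varpi^\sharp$ has divergence $(e^{2\tau}G)^\sharp$, so it is uniformly Lipschitz. By Step 1 it converges uniformly to $v_s\omega$. Its divergence is at most $-C^{-1}$ near $r=0$ and at least $C^{-1}$ near $r=1$. Therefore, with $\varrho=r(1-r)$,
$$C^{-1}\varrho\le-u^0\cdot\omega\le C\varrho.$$

The radial function $p^0=\mathscr P(u^0,c^0)$ is bounded in $C^b$ for a fixed $b\in(0,1)$, by Lemma 2.2(2). Since $f(c^0,p^0)$ vanishes at $r=0,1$, we obtain

$$|\partial_rp^0|\le C\varrho^{b-1}. \tag{6.5}$$

The function $\varpi-\varpi^\sharp$ solves a Neumann problem whose right side is bounded by $Cm$. Its gradient is thus bounded by $Cm$ in $C^{1-b/2}$.

The derivative $\partial_r(\varpi-\varpi^\sharp)$ vanishes at $r=0$ and $r=1$. On each circle it is $2\pi/k$-periodic with mean zero, so it vanishes somewhere on every arc of angle $2\pi/k$. Consequently,
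$$|\partial_r(\varpi-\varpi^\sharp)|\le Cm\min\{\varrho,k^{-1}\}^{1-b/2}\le Cmk^{-b/2}\varrho^{1-b}.$$
Also,
$$|(e^{-2\tau}-1)u^0|\le C\|\theta\|r^k\varrho\le Cmk^{-b}\varrho^{1-b}.$$
Together these give $|(u-u^0)\cdot\omega|\le Cmk^{-b/2}\varrho^{1-b}$.

By (6.4) and (6.5), $p^0$ therefore satisfies $u\cdot\nabla p^0=f(c,p^0)+e$ along the trajectories of $u$, with $|e|\le Cmk^{-b/2}$. Lemma 2.1(2) gives $\|p-p^0\|_\infty\le Cmk^{-b/2}$. Since $g(c^0,p^0)$ is radial, it follows that $\|G-G^\sharp\|_\infty\le Cmk^{-b/2}$. For large $k$ we can absorb a term and conclude that

$$\|G-G^\sharp\|_\infty\le Ck^{-b/2}\|\theta\|. \tag{6.6}$$

If $\theta=0$, then $m=0$ and $p=p^0$. The solution is then radial, and so it equals $(p_s,1)$.

*Step 3: proof of (6.3).* Write
$$\begin{aligned}e^{2\beta/k+2\tau}G-g_1e^{2\tau}={}&e^{2\beta/k+2\tau}(G-G^\sharp)\\&+(e^{2\beta/k}G^\sharp-g_1)(e^{2\tau}-1)+(e^{2\beta/k}G^\sharp-g_1).\end{aligned}$$

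The first term is $o(1)\|\theta\|$ in $L^\infty$, by (6.6). So is the second, because $|e^{2\tau}-1|\le C\|\theta\|e^\beta$, $G\to g^*$ uniformly and $g^*(1)=g_1$. The third is annihilated by $N$. Finally, $\|k^{-1}(e^{-\tau}-1)\|_{C^{3/2}}\le Ck^{-1}\|\theta\|$ on the boundary.

Thus (6.1) differs from (5.1) by a constant and a term which is $o(1)\|\theta\|$ in $C^{3/2}$. Multiplying by $e^\tau$ and integrating gives (6.3). $\square$

## 7. Proofs of Theorems 1.2 and 1.3

Let $V$ be the open $\epsilon$-neighborhood of $\mathcal K$ in $\mathbb R\times E$. By Corollary 5.5, for small $\epsilon$ the closure $\overline V$ is bounded and bounded away from $\mu=0$. We may also assume that $|\mu-1|<\frac12$ whenever $(\mu,0)\in\overline V$, and that $|\theta|\le3\pi/4$ on $\overline V$. Define

$$\mathcal B_k=\{(\gamma,U):\ (\mu,\theta)\in\overline V,\ \ \|p-p_s\|_\infty+|R-1|\le\delta_0\}.$$

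For large $k$, Lemma 6.1 applies to all fixed points in $\mathcal B_k$. Those other than the radial solution have $\theta\ne0$, so Lemma 5.1 applies to any sequence of them with $k\to\infty$.

**Lemma 7.1.** *If $\epsilon$ is small and $k$ is large, then every fixed point in $\mathcal B_k$ with $\theta\ne0$ has the following properties. For one choice of sign,*
$$\pm\theta\ge C^{-1}\|\theta\|\sin\alpha\quad\text{on }[0,\pi]. \tag{7.1}$$
*The map $\Theta_\theta$ is injective on $\overline B$, and its image has exactly $k$ fingers.*

*Proof.* Suppose that (7.1) fails along a sequence with $\epsilon\to0$, $k\to\infty$ and $C\to\infty$. A subsequence of $(\mu,\theta)$ converges to a point of $\mathcal K$. If this point is not $(1,0)$, Lemma 5.3 and $C^1$ convergence give a contradiction. If it is $(1,0)$, then Lemma 5.1 shows that $\theta/\|\theta\|$ converges along a subsequence to a nonzero multiple of $\sin\alpha$. This is again a contradiction.

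Write $\Theta=\Theta_\theta$. For $z=e^{i\alpha/k}$,
$$\frac{\Theta(z)}z=1+\frac1k\int_0^1\big(e^{h(te^{i\alpha})}-1\big)t^{1/k-1}\,dt.$$
The curve $Y(\alpha)=k\log\Theta(e^{i\alpha/k})$ therefore satisfies $Y(\alpha+2\pi)=Y(\alpha)+2\pi i$ and

$$Y'(\alpha)=i\,\frac{z\Theta'(z)}{\Theta(z)}=i\,e^{\tau+i\theta}\big(1+O(k^{-1}\|\theta\|)\big). \tag{7.2}$$

The error term is bounded in $C^1$, and it is real at $\alpha=0,\pi$.

For a point of $\mathcal K$, the curve with derivative $ie^{\tau+i\theta}$ is congruent to $\Gamma$ and satisfies (5.4). That inequality persists, with a different constant, under uniformly small changes of the derivative. So $Y$ is injective if $\epsilon$ is small and $k$ is large. Hence $\Theta$ is injective on $\partial B$, and then on $\overline B$ by the argument principle.

By (7.1) and (7.2), the argument of $z\Theta'/\Theta$ has the same strict sign as $\theta$ on $(0,\pi)$, and its modulus is less than $\pi$. Therefore $\operatorname{Re}Y=k\log|\Theta|$ is strictly monotone on $(0,\pi)$. By symmetry there are exactly $k$ fingers. $\square$

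We now fix $\epsilon$ as in Lemma 7.1.

*Proof of Theorem 1.2.* By (4.2), $j^3k^3\gamma_{jk}/g_1\to1$ as $k\to\infty$, uniformly in $j\ge1$. So for large $k$ the point $(\gamma_k,U_s)$ is interior to $\mathcal B_k$, and $(\gamma_{jk},U_s)\notin\mathcal B_k$ for $j\ge2$. By Lemma 4.3, the index in the parametrization (C) changes at $\gamma_k$.

Rabinowitz's theorem gives a closed connected set $\mathcal C_k$ of fixed points which contains $(\gamma_k,U_s)$ and is not contained in $\mathcal B_k$. Let $\Sigma_k$ be the component of $(\gamma_k,U_s)$ in the compact set $\mathcal C_k\cap\mathcal B_k$. Its only radial member is $(\gamma_k,U_s)$, and Lemma 7.1 proves assertion (1).

Since $\mathcal C_k$ is connected and leaves $\mathcal B_k$, the component $\Sigma_k$ meets $\partial\mathcal B_k$. By (6.2), it does so at a point with $(\mu_k,\theta_k)\in\partial V$, and there $\theta_k\ne0$. We claim that

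$$\liminf_{k\to\infty}\ \max|\theta_k|>\frac\pi2. \tag{7.3}$$

Otherwise, by Lemma 5.1, a subsequence converges to a solution $(\mu,\theta)\in\partial V$ of (5.1) with $|\theta|\le\pi/2$. If $\theta=0$, then $\mu=j^{-3}$ and $|\mu-1|<\frac12$, so $\mu=1$. If $\theta\ne0$, then $\theta$ has one sign on $[0,\pi]$ by (7.1). In both cases $(\mu,\theta)\in\mathcal K\subset V$, a contradiction. This proves (7.3).

By (7.2) and (7.3), for large $k$ the function $\operatorname{Re}(z\Theta'/\Theta)$ is positive at $\alpha=0$ and negative at some other boundary point. This function is the derivative of the polar angle along the boundary. So the polar angle is not monotone, and $\Omega$ is not star-shaped with respect to the origin.

The set of points with respect to which $\Omega$ is star-shaped is convex and $D_k$-invariant. If it were not empty, it would contain the origin. This proves assertion (2). $\square$

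*Proof of Theorem 1.3.* Let $S$ be a small sphere about $(1,0)$ in $\mathbb R\times E$, whose closed ball lies in $V$. By Lemma 5.2, if the radius is small enough there is $\delta_2>0$ such that all solutions of (5.1) on $S$ with $\theta\ne0$ satisfy $\mu\ge1+3\delta_2$. The two points of $S$ with $\theta=0$ do not have $\mu=j^{-3}$.

For large $k$, the projection of $\Sigma_k$ to the $(\mu,\theta)$ space joins the interior of $S$ to $\partial V$. So it meets $S$, at a point with $\theta\ne0$. By Lemma 5.1, this point has $\mu\ge1+3\delta_2-o(1)$ as $k\to\infty$.

On $\Sigma_k$ we have $\gamma k^3/g_1=\mu R^3$, and $R\to1$ uniformly by (6.2). Also $k^3\gamma_k/g_1\to1$. By connectedness, for all large $k$ the branch $\Sigma_k$ contains a non-radial solution for every $\gamma$ with

$$1+\delta_2\le\frac{\gamma k^3}{g_1}\le1+2\delta_2.$$

For each sufficiently small $\gamma$, this condition holds for at least $\nu\gamma^{-1/3}$ large integers $k$, with $\nu>0$ independent of $\gamma$. The center of each domain is its centroid, so the number of fingers is invariant under congruence. Different values of $k$ therefore give non-congruent domains. $\square$
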